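# A short proof of the three-term relations for ${}_4F_3(1)$ hypergeometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formichella, Green and Stade studied a sum $K$ of two Saalschützian ${}_4F_3(1)$ series, together with its 32 translates under the Coxeter group $W(D_6)$. They proved that any three translates are linearly related. The coefficient of each is a sum of 1, 2 or 4 monomials in gamma and sine functions, according to the Hamming distance between the other two.

We give a short, self-contained proof of their theorem. The $S_6$ symmetry of $K$ comes from one change of variables in an Euler integral. We then normalize fifteen of the translates so that the difference of any two is an explicit multiple of $K$. Four of the five types of relation become instances of a trivial algebraic identity, and the fifth follows by one substitution. The numbers of monomials are read off without cancelling or combining any terms.

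## 1. Introduction

The series
$$F(a,b;c;z)=\sum_{k\ge0}\frac{(a)_k(b)_k}{k!\,(c)_k}z^k,\qquad (a)_k=a(a+1)\cdots(a+k-1),$$
of Gauss satisfies many two-term and three-term relations, and so do its analogues with more parameters. For ${}_3F_2$ series at $z=1$, such relations were worked out by Thomae [T] and Whipple [Wh], and were later organized by means of finite groups in [BLS].

Formichella, Green and Stade [FGS] built a corresponding theory for a sum $K$ of two Saalschützian ${}_4F_3(1)$ series. Their main result, [FGS, Theorem 6.8], describes 4960 three-term relations, which fall into five types. (We follow the numbering of the 2008 preprint.) Mishev [M] treated a companion function, and relations involving both functions are given in [GMS1]. In [GMS2] these relations are recovered as limits of known relations among ${}_9F_8(1)$ series, governed by $W(E_7)$.

The proof in [FGS] has two heavy steps. The first is a Barnes integral for $K$, essentially due to Stade and Taggart [ST]. Its derivation uses a residue calculation, a connection formula for the Gauss function, several substitutions and a tabulated ${}_3F_2$ integral. The second is a chain of four eliminations, starting from the simplest three-term relation. Three of these produce too many terms, which must then be merged by special trigonometric identities.

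Our purpose is to replace both steps. In Section 3 we write the two series as integrals of a single integrand over two cubes. A change of variables joins the cubes into one box, on which only beta integrals remain. In Section 6 we rewrite the simplest three-term relation as a formula for a difference $\widetilde K_P-\widetilde K_Q$, where the normalized translate $\widetilde K_P$ does not depend on $Q$. The identity
$$(\beta-\gamma)\alpha+(\gamma-\alpha)\beta+(\alpha-\beta)\gamma=0 \tag{1.1}$$
then gives four of the five types at once. The only trigonometric identity in the paper is
$$\sin\pi(b-c)\sin\pi(a+t)+\sin\pi(c-a)\sin\pi(b+t)+\sin\pi(a-b)\sin\pi(c+t)=0. \tag{1.2}$$

Several ingredients are borrowed, although all are proved here. The coordinates $y_j$, the passage from the Barnes integral to the $S_6$ symmetry, and the arguments for Lemma 5.2 and Proposition 6.2 come from [FGS]. The coordinates $v_j$ appear, up to scale and order, in [GMS1], where they are traced to Whipple. Producing hypergeometric symmetries by birational changes of variables in Euler integrals is an established method; see Rhin and Viola [RV]. Our change of variables uses cross-ratios of six points on a line, and integrals over such configurations also occur in the work of Venkatesh and Wang [VW] on the $6j$ symbol.

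## 2. Hypergeometric series: definitions and tools

We abbreviate $\Gamma(z_1)\cdots\Gamma(z_m)$ to $\Gamma[z_1,\dots,z_m]$. Let
$$V=\{\vec x=(a,b,c,d,e,f,g)\in\mathbb C^7: e+f+g-a-b-c-d=1\}.$$
For $\vec x\in V$, put
$${}_4F_3^*(a,b,c,d;e,f,g)=\sum_{k\ge0}\frac{\Gamma[k+a,k+b,k+c,k+d]}{k!\,\Gamma[k+e,k+f,k+g]}$$
and
$$K(\vec x)=\frac{{}_4F_3^*(a,b,c,d;e,f,g)+{}_4F_3^*(a,1+a-e,1+a-f,1+a-g;\,1+a-b,1+a-c,1+a-d)}{\Gamma[a,b,c,d,1+a-e,1+a-f,1+a-g]}.$$

After division by the denominator, the $k$th term of either series is entire on $V$, and it is $O(k^{-2})$ locally uniformly. Hence $K$ is entire. It is positive at
$$\vec x_0=(\tfrac12,\tfrac12,\tfrac12,\tfrac12,1,1,1),$$
so it is not identically zero. An identity between entire functions on $V$ need only be checked at real points near $\vec x_0$.

We use the following standard facts.

- The reflection formula $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$.
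- Stirling's estimate $|\Gamma(\sigma+i\tau)|\sim\sqrt{2\pi}\,|\tau|^{\sigma-1/2}\exp(-\pi|\tau|/2)$ as $|\tau|\to\infty$, uniformly for bounded $\sigma$.
- The beta integral: for $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$,
$$\int_0^1p^{\alpha-1}(1-p)^{\beta-1}\,dp=\int_0^\infty\frac{w^{\alpha-1}\,dw}{(1+w)^{\alpha+\beta}}=\frac{\Gamma[\alpha,\beta]}{\Gamma(\alpha+\beta)}.\tag{2.1}$$
- Parseval's formula. Let $E_1,E_2$ be integrable on $(0,\infty)$ for the measure $dw/w$. If the Mellin transforms $\widehat E_j(t)=\int_0^\infty w^tE_j(w)\,dw/w$ are square integrable on the imaginary axis, then
$$\int_0^\infty E_1(w)E_2(w)\frac{dw}w=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\widehat E_1(-t)\widehat E_2(t)\,dt.\tag{2.2}$$

We shall prove three things, in order.

(i) The function $K$ is invariant under a group $G_K\cong S_6$ (Section 3).

(ii) The group $G_K$ has index 32 in a group $M_K\cong W(D_6)$, whose orbits on triples of cosets are determined by Hamming distances (Sections 4 and 5).

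(iii) Each triple of distinct cosets carries a three-term relation, whose coefficients have 1, 2 or 4 terms as dictated by these distances (Section 6).

## 3. Two-term relations

Define coordinates $y_1,\dots,y_6$ on $V$ by
$$\begin{gathered}a=y_1+\dots+y_6-1,\qquad b=y_2+y_3,\qquad c=y_1+y_3,\qquad d=y_1+y_2,\\ e=y_1+y_2+y_3+y_4,\qquad f=y_1+y_2+y_3+y_5,\qquad g=y_1+y_2+y_3+y_6.\end{gathered}\tag{3.1}$$
At $\vec x_0$, every $y_j$ equals $\frac14$.

**Proposition 3.1.** *Let $A=\{3,4,5\}$ and $B=\{1,2,6\}$. If $a$ and all the $y_j$ are positive, then*
$$K(\vec x)\prod_{j\in A,\,k\in B}\Gamma(y_j+y_k)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\prod_{j\in A}\Gamma(y_j+t)}{\Gamma\bigl(t+\sum_{j\in A}y_j\bigr)}\cdot\frac{\prod_{k\in B}\Gamma(y_k-t)}{\Gamma\bigl(-t+\sum_{k\in B}y_k\bigr)}\,dt.\tag{3.2}$$

*Proof.* Let $J$ be the integral of
$$X^bY^cZ^d\,|1-X|^{e-b-1}|1-Y|^{f-c-1}|1-Z|^{g-d-1}\,|1-XYZ|^{-a}\,\frac{dX\,dY\,dZ}{XYZ}$$
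over $(0,1)^3\cup(1,\infty)^3$. On the first cube, expand $(1-XYZ)^{-a}$ by the binomial theorem and integrate termwise by (2.1); all terms are positive. On the second cube, invert $X,Y,Z$ and do the same. This produces the two series in $K$, each multiplied by $\Gamma[e-b,f-c,g-d]/\Gamma(a)$. Thus
$$J=K(\vec x)\,\Gamma[b,c,d,1+a-e,1+a-f,1+a-g,e-b,f-c,g-d].\tag{3.3}$$

For $0<p,q<1$ and $w>0$, substitute
$$X=\frac{p(1+wq)}{q(1+wp)},\qquad Y=\frac{1+wp}{1+wq},\qquad Z=\frac{1-q}{1-p}.$$
The region $p<q$ maps bijectively onto $(0,1)^3$. Indeed, we recover $q=(1-Z)/(1-XYZ)$ and $p=XYq$, and then $w$ is determined because $(1+wp)/(1+wq)$ decreases from $1$ to $XY$. Exchanging $p$ and $q$ inverts $X,Y,Z$, so the region $p>q$ maps bijectively onto $(1,\infty)^3$. We have
$$1-X=\frac{q-p}{q(1+wp)},\quad 1-Y=\frac{w(q-p)}{1+wq},\quad 1-Z=\frac{q-p}{1-p},\quad 1-XYZ=\frac{q-p}{q(1-p)}.$$
Since $XY=p/q$ and $Z$ do not involve $w$, the Jacobian factors:
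$$\frac{dX\,dY\,dZ}{XYZ}=\frac{|q-p|}{pq(1-p)(1-q)}\cdot\frac{|q-p|}{(1+wp)(1+wq)}\,dp\,dq\,dw.$$
The total exponent of $|q-p|$ in the integrand is $e+f+g-a-b-c-d-1=0$. The variables $p$ and $q$ therefore separate:
$$J=\int_0^\infty w^{f-c}\left(\int_0^1\frac{p^{b-1}(1-p)^{a-g}}{(1+wp)^{e-c}}\,dp\right)\left(\int_0^1\frac{q^{a-e}(1-q)^{d-1}}{(1+wq)^{f-b}}\,dq\right)\frac{dw}w.$$

By (3.1), this says that $J=\int_0^\infty E_{2345}E_{5612}\,dw/w$, where
$$E_{jklm}(w)=w^{y_j}\int_0^1\frac{p^{y_j+y_k-1}(1-p)^{y_l+y_m-1}}{(1+wp)^{y_j+y_l}}\,dp.$$
For imaginary $t$, apply (2.1) first in $w$ and then in $p$. The double integral converges absolutely, and
$$\widehat E_{jklm}(t)=\frac{\Gamma(y_l+y_m)}{\Gamma(y_j+y_l)}\cdot\frac{\Gamma[y_j+t,\,y_k-t,\,y_l-t]}{\Gamma(y_k+y_l+y_m-t)}.$$
This decays exponentially, so (2.2) applies. It shows that $J$ is the right side of (3.2) multiplied by
$$\Gamma[y_4+y_5,\,y_1+y_2]\big/\Gamma[y_2+y_4,\,y_1+y_5].$$
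The nine gamma factors in (3.3) are the $\Gamma(y_j+y_k)$ with $jk=23,13,12,56,46,45,14,25,36$. Replacing $45$ and $12$ by $24$ and $15$ gives exactly the nine factors in (3.2). ∎

As in [FGS], let $G_K$ be the group of transformations of $V$ generated by the permutations of $b,c,d$, the permutations of $e,f,g$, and the map
$$\vec x\mapsto(a,\ e-c,\ e-b,\ d,\ e,\ e+f-b-c,\ e+g-b-c).$$

**Corollary 3.2.** *The group $G_K$ consists of all permutations of $y_1,\dots,y_6$, and it leaves $K$ invariant. Consequently (3.2) holds for every partition of $\{1,\dots,6\}$ into triples $A$ and $B$.*

*Proof.* By (3.1), the listed generators are the permutations of $y_1,y_2,y_3$, the permutations of $y_4,y_5,y_6$, and the exchange of $y_3$ and $y_4$. These generate $S_6$. The first two kinds preserve $K$ by its definition, and the last does so by Proposition 3.1. ∎

## 4. The Coxeter group and its cosets

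**Definition 4.1.** Let $M_K$ be the group generated by $G_K$ and the exchange of $a$ and $b$. For $\mu\in M_K$, write $K_\mu(\vec x)=K(\mu\vec x)$.

Put $v_j=a/2-y_j$. Then $a=\frac12(1+v_1+\dots+v_6)$, so the $v_j$ are also coordinates on $V$. They vanish at $\vec x_0$, and $G_K$ is the group of their permutations.

For a subset $S\subseteq\{1,\dots,6\}$ of even size, let $\varepsilon_S$ change the signs of the $v_j$ with $j\in S$, and put
$$a_S=a\circ\varepsilon_S=a-\sum_{j\in S}v_j,\qquad K_S=K\circ\varepsilon_S.$$
We write subsets as strings of digits. Then $a_{jk}=y_j+y_k$, and $a_S+a_T=1$ when $S$ and $T$ are complementary. Moreover,
$$\vec x=(a_\emptyset,\ a_{23},\ a_{13},\ a_{12},\ 1+v_5+v_6,\ 1+v_4+v_6,\ 1+v_4+v_5).\tag{4.1}$$

**Proposition 4.2.** *The group $M_K$ is $W(D_6)$, acting on the $v_j$ by permutations and even numbers of sign changes. The 32 elements $\varepsilon_S$ represent the right cosets of $G_K$, and $K_\mu=K_S$ for $\mu\in G_K\varepsilon_S$.*

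*Proof.* By (4.1), $\varepsilon_{23}$ exchanges $a$ with $b$ and $c$ with $d$, and it fixes $e,f,g$. The exchange of $c$ and $d$ lies in $G_K$, so $M_K$ is generated by $G_K$ and $\varepsilon_{23}$. The conjugates $\varepsilon_{jk}$ of $\varepsilon_{23}$ generate all the even sign changes. Hence every element of $M_K$ is uniquely $\sigma\varepsilon_S$ with $\sigma\in G_K$. The last assertion follows from Corollary 3.2. ∎

**Remark 4.3.** The coset $G_K\varepsilon_S$ consists of those $\mu$ for which $\mu\vec x$ has first coordinate $a_S$. Its binary label in [FGS, Section 4] is the indicator string of $S$. For example, the cosets called $p_1$, $p_4$ and $n_4$ there have first coordinates $b=a_{23}$, $1+a-e=a_{56}$ and $e-a=a_{1234}$.

## 5. Hamming distance on $G_K\backslash M_K$

We identify the coset $G_K\varepsilon_S$ with the set $S$.

**Definition 5.1.** The *Hamming distance* between $S$ and $T$ is the size $|S\triangle T|$ of their symmetric difference. The *Hamming type* of three distinct cosets is the list of their mutual distances in nondecreasing order. Both terms are applied to elements of $M_K$ through their cosets.

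**Lemma 5.2.** *Every Hamming type is one of $222$, $224$, $244$, $444$, $246$. Right multiplication by $M_K$ preserves distances and is transitive on the unordered triples of each type.*

*Proof.* Distinct cosets are at distance 2, 4 or 6. Two sets at distance 6 are complementary, so their distances to any third set add up to 6. This gives the list of types.

Right multiplication by $\varepsilon_T$ sends $S$ to $S\triangle T$, and right multiplication by $G_K$ permutes the digits. Both preserve distances. Given two triples of the same type, order them so that corresponding distances agree, and move the first member of each to $\emptyset$. The distances in a triple $(\emptyset,S,T)$ determine $|S|$, $|T|$ and $|S\cap T|$. These numbers determine $(S,T)$ up to a permutation of the digits. ∎

## 6. Three-term relations

**Definition 6.1.** A *monomial* is a nonzero constant times a product of integer powers of functions $\Gamma(\ell)$ and $\sin\pi\ell$. Here each $\ell$ is a $\mathbb Z$-linear combination of $a,\dots,g$ that is nonconstant on $V$.

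Integer constant terms are allowed in $\ell$, since $1=e+f+g-a-b-c-d$. By (3.1), every $a_S$ is such a combination. The generators of $M_K$ are given by integer matrices, so $M_K$ takes monomials to monomials.

**Proposition 6.2.** *We have*
$$\frac{\sin\pi(b-c)\,K}{\Gamma[e-a,f-a,g-a]}+\frac{\sin\pi(c-a)\,K_{23}}{\Gamma[e-b,f-b,g-b]}+\frac{\sin\pi(a-b)\,K_{13}}{\Gamma[e-c,f-c,g-c]}=0.\tag{6.1}$$

*Proof.* Let $\vec x$ be real and near $\vec x_0$. Take $A=\{4,5,6\}$ and $B=\{1,2,3\}$ in (3.2), and replace $t$ by $t+y_1+y_2+y_3$. After a small shift of the contour, which crosses no pole, we get
$$K\prod_{z=b,c,d}\Gamma[e-z,f-z,g-z]=\frac1{2\pi i}\int_{\operatorname{Re}t=-3/4}\frac{\Gamma[e+t,f+t,g+t,-b-t,-c-t,-d-t]}{\Gamma[1+a+t,\,-t]}\,dt.$$
Since $1/\Gamma(1+a+t)=-\pi^{-1}\Gamma(-a-t)\sin\pi(a+t)$, this can be written as
$$\frac{K}{\Gamma[e-a,f-a,g-a]}=\int_{\operatorname{Re}t=-3/4}\Psi(t)\sin\pi(a+t)\,dt,$$
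with $\Psi$ symmetric in $a,b,c,d$. Permuting $a,b,c$ cyclically turns $K$ into $K_{23}$ and $K_{13}$, because $b=a_{23}$ and $c=a_{13}$. Now apply (1.2). ∎

Call a two-element subset of $\{1,\dots,6\}$ a *pair*. The letters $P,Q,R,U$ will always denote pairs.

**Definition 6.3.** Put
$$N_P=\frac1{\sin\pi(a-a_P)\prod_{U\cap P=\emptyset}\Gamma(a_U)},\qquad \widetilde K_P=N_PK_P,\qquad D(P,Q)=\frac{\widetilde K_P-\widetilde K_Q}{K}.$$

**Lemma 6.4.** *If $P$ and $Q$ are at distance 2, then $D(P,Q)$ is the monomial*
$$D(P,Q)=\frac{\sin\pi(a_P-a_Q)\prod_{U\cap(P\cup Q)=\emptyset}\sin\pi a_U}{\pi^3\,\sin\pi(a-a_P)\,\sin\pi(a-a_Q)}.\tag{6.2}$$
*If they are at distance 4, then $D(P,Q)$ is a sum of two monomials.*

*Proof.* For the first claim we may permute the $v_j$ so that $P=23$ and $Q=13$. Divide (6.1) by
$$\sin\pi(a-b)\,\sin\pi(a-c)\,\Gamma[a_{56},a_{46},a_{45}].$$
The gamma functions in the three denominators of (6.1) have arguments
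$$(1-a_{56},\,1-a_{46},\,1-a_{45}),\qquad(a_{14},a_{15},a_{16}),\qquad(a_{24},a_{25},a_{26}).$$
So the last two terms become $-\widetilde K_{23}+\widetilde K_{13}$. By the reflection formula, the first becomes $K$ times the right side of (6.2).

If $P$ and $Q$ are at distance 4, they are disjoint. Choose a pair $U$ meeting both. Then $D(P,Q)=D(P,U)+D(U,Q)$, and each summand is given by (6.2). ∎

**Proposition 6.5.** *Each Hamming type contains a triple $(S_1,S_2,S_3)$ for which there is a relation*
$$\gamma_1K_{S_1}+\gamma_2K_{S_2}+\gamma_3K_{S_3}=0$$
*with the following property. Each $\gamma_\ell$ is not identically zero and is a sum of $2^{n-1}$ monomials, where $2n$ is the distance between the two sets other than $S_\ell$.*

*Proof.* For any distinct pairs $P,Q,R$, apply (1.1) to $\widetilde K_P,\widetilde K_Q,\widetilde K_R$ and divide by $K$. This gives
$$D(Q,R)N_P\,K_P+D(R,P)N_Q\,K_Q+D(P,Q)N_R\,K_R=0.\tag{6.3}$$
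By Lemma 6.4, the coefficients have the required numbers of monomials. The triples
$$(12,13,14),\qquad(12,13,34),\qquad(14,24,56),\qquad(12,34,56)$$
have types $222$, $224$, $244$ and $444$ respectively.

For type $246$, apply to (6.1) the change of variable
$$\varepsilon_{1234}\,\vec x=(e-a,\ e-b,\ e-c,\ e-d,\ e,\ 1+e-g,\ 1+e-f).$$
It takes $K,K_{23},K_{13}$ to $K_{1234},K_{14},K_{24}$. Hence $K_{24}=\lambda K_{14}+\lambda'K_{1234}$, with the monomials
$$\lambda=\frac{\sin\pi(a-c)\,\Gamma[c,1+c-f,1+c-g]}{\sin\pi(a-b)\,\Gamma[b,1+b-f,1+b-g]},\qquad\lambda'=\frac{\sin\pi(c-b)\,\Gamma[c,1+c-f,1+c-g]}{\sin\pi(a-b)\,\Gamma[a,1+a-f,1+a-g]}.$$
Substitute this into (6.3) for the triple $(14,24,56)$:
$$\begin{aligned}&\bigl[D(24,56)N_{14}+\lambda D(56,14)N_{24}\bigr]K_{14}\\&\qquad+\lambda'D(56,14)N_{24}\,K_{1234}+D(14,24)N_{56}\,K_{56}=0.\end{aligned}\tag{6.4}$$
The coefficients have 4, 2 and 1 monomials, and the opposite distances are 6, 4 and 2, as required.

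It remains to check that no coefficient is identically zero. Fix a point $v$ at which the 32 numbers $a_S$ are distinct, replace $v$ by $sv$, and let $s\to0$. Every $a_S$ tends to $\frac12$, and every difference $a_S-a_T$ with $S\ne T$ is a nonzero multiple of $s$. Put $h_P=1/(\pi^4(a-a_P))$. Then
$$N_P\sim h_P,\qquad D(P,Q)\sim h_P-h_Q.$$
The second estimate follows from (6.2) at distance 2, and by addition at distance 4. With $C=\pi^4h_Ph_Qh_R$, the coefficients in (6.3) are therefore asymptotic to
$$C(a_Q-a_R),\qquad C(a_R-a_P),\qquad C(a_P-a_Q),$$
all of which are nonzero. This also covers the last two coefficients in (6.4). Since $\lambda\sim(a-c)/(a-b)$, the first is asymptotic to
$$C\Bigl[a_{24}-a_{56}+\frac{a-c}{a-b}(a_{56}-a_{14})\Bigr]=C\,\frac{(c-b)(a_{1234}-a_{56})}{a-b}\ne0.\qquad∎$$

We can now prove [FGS, Theorem 6.8].

**Theorem 6.6.** *Let $\mu_1,\mu_2,\mu_3\in M_K$ lie in distinct right cosets of $G_K$.*

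(i) *There is a relation*
$$\gamma_1K_{\mu_1}+\gamma_2K_{\mu_2}+\gamma_3K_{\mu_3}=0$$
*on $V$ whose coefficients are entire and not identically zero. They are rational combinations of functions $\Gamma(z)$ and $\sin\pi z$, each $z$ being a $\mathbb Z$-linear combination of $a,b,c,d,e,f,g$.*

(ii) *Suppose that $\{j,k,\ell\}=\{1,2,3\}$ and that $\mu_j$ and $\mu_k$ are at Hamming distance $2n$. Then the coefficient $\gamma_\ell$ of this relation is a sum of $2^{n-1}$ monomials, each of which is entire.*

(iii) *If $(\nu_1,\nu_2,\nu_3)$ has the same Hamming type as $(\mu_1,\mu_2,\mu_3)$, then there is a $\rho\in M_K$ such that the substitution $\vec x\mapsto\rho\vec x$, made in functions and coefficients alike, turns any relation among the $K_{\mu_j}$ into a relation among the $K_{\nu_j}$.*

*Proof.* By Lemma 5.2, there is a $\rho$ for which the cosets $G_K\mu_j\rho$ are the cosets $G_K\nu_j$ in some order. Since $K_\mu(\rho\vec x)=K_{\mu\rho}(\vec x)$, part (iii) follows.

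By (iii), a change of variable turns one of the relations of Proposition 6.5 into a relation among the $K_{\mu_j}$. It preserves both distances and monomials. Finally, multiply the relation by a product of sines and reciprocal gamma functions that cancels every sine in a denominator and every gamma function in a numerator. Each monomial becomes entire, and the number of monomials in each coefficient is unchanged. This proves (i) and (ii). ∎
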